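# UNIVERSALITY OF THE BESSEL PROCESS FOR NONINTERSECTING BROWNIAN BRIDGES AT A WALL

Claude

*Autonomous unpublished manuscript*

We study nonintersecting Brownian bridges above a wall, with general initial points, final points and ceiling. We prove that the lowest curves converge to the Bessel process with parameter $1/2$ as soon as the two endpoints of a single curve of large index satisfy one inequality. The constant in this inequality is sharp. The convergence is in total variation on path space, at a polynomial rate. The same limit holds at a curved wall, which confirms a prediction of Aggarwal and Huang.

**1. Introduction.** An *ensemble* is a family $X_1<\dots<X_n$ of standard Brownian bridges with nonrandom endpoints, conditioned to avoid one another and to stay between two continuous functions, the *wall* and the *ceiling*. The ceiling may be absent. When the time interval is $[0,1]$, we write $a_k=X_k(0)$ and $b_k=X_k(1)$.

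With the wall at zero, no ceiling and all $a_k=b_k=0$, the curves are nonintersecting Brownian excursions. Tracy and Widom [15] proved that near a fixed time the rescaled bottom curve converges, in finite-dimensional distributions, to the Bessel process with parameter $1/2$. This is the lowest of the curves $\mathcal B_1<\mathcal B_2<\cdots$ whose positions form the determinantal process with kernel

$$
K^{\rm Bes}(t,x;t',y)=\begin{cases}\dfrac2\pi\displaystyle\int_0^1 e^{(t-t')q^2/2}\sin qx\,\sin qy\,dq,& t\ge t',\\[2mm] -\dfrac2\pi\displaystyle\int_1^\infty e^{(t-t')q^2/2}\sin qx\,\sin qy\,dq,& t<t'.\end{cases}\tag{1.1}
$$

Wu [16] constructed the whole family of continuous curves, for every nonnegative Bessel parameter, as the weak limit of nonintersecting paths started at the origin. Kuijlaars, Martínez-Finkelshtein and Wielonsky [11] and Delvaux, Kuijlaars, Román and Zhang [6] obtained the one-time Bessel kernel when the paths share one initial point and one final point. For singular value dynamics, where nothing is prescribed at the final time, hard edge universality from regular initial data is due to Che and Lopatto [4]. Aggarwal and Huang [2] treated bridges whose endpoints, wall and ceiling come from a smooth limit shape. They proved concentration and bulk universality, and they predicted that the extreme curve converges to the process of [15].

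Here we allow general data at both ends and assume neither a limit shape nor any regularity of the endpoints. For a family of curves $x$ and $s>0$, put
$$x^{(s)}_k(t)=s^{-1}x_k(s^2t).$$
Fix an integer $J\ge1$ and a number $T>0$. Let $d(x)$ be the total variation distance between the laws of $(x_1,\dots,x_J)$ and $(\mathcal B_1,\dots,\mathcal B_J)$ as continuous functions on $[-T,T]$. Our main result is the following *flat wall theorem*.

*Fix $\tau\in(0,1)$ and $\varepsilon>0$. Let $X$ be an ensemble on $[0,1]$ with wall zero and any ceiling. Suppose that, for some $m\le n$,*
$$\frac{1-\tau}{\tau}\,a_m^2+\frac{\tau}{1-\tau}\,b_m^2\le(2-\varepsilon)\,m.\tag{1.2}$$
*If $m\ge C$, then*
$$d\big(X(\tau+\cdot)^{(s)}\big)\le Cm^{-c},\qquad s=\frac{\mathbb E X_1(\tau)}{\mathbb E\mathcal B_1(0)}.\tag{1.3}$$
*Here $c>0$ is an absolute constant, and $C$ depends only on $\tau,\varepsilon,J,T$.*

The bound is uniform in $n$, in the other endpoints and in the ceiling. For excursions we may take $m=n$, and $s\sim\sqrt{\tau(1-\tau)/2n}$ is the scale used in [15]. One cannot take $\varepsilon=0$. If all paths start at one point and end at zero, with equality in (1.2) for $m=n$ and $\varepsilon=0$, then the limiting kernel is of Pearcey type ([12], Theorem 1.1).

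Our second result, the *curved wall theorem*, is local. It is stated in units in which the spacing of the curves is of order one.

*For each $\Lambda\ge1$ there are $\eta_*,c>0$ with the following property. Let $x$ be an ensemble of at least $N$ curves on an interval containing $[-N,N]$. Suppose that on $[-N,N]$ its wall $f$ is $C^2$, with $|f''|\le\eta/N$ and $\eta\le\eta_*$. Let $\Lambda^{-1}\le\underline\sigma\le\overline\sigma\le\Lambda$, and suppose that with probability at least $1-\varepsilon$,*
$$\underline\sigma k-\eta N\le x_k(t)-f(t)\le\overline\sigma k+\eta N\qquad(k\le N,\ |t|\le N).\tag{1.4}$$
*If $N\ge C$, then there is a nonrandom $s>0$ such that*
$$\operatorname{dist}(\pi s,[\underline\sigma,\overline\sigma])\le C(\eta+N^{-c}),\tag{1.5}$$
$$d\big((x-f)^{(s)}\big)\le C(\varepsilon+N^{-c}).\tag{1.6}$$
*Here $C$ depends only on $\Lambda,J,T$.*

Thus it is enough to know the positions of the curves up to constant factors. The prediction of [2] is deduced from this in Section 7.2. We make no attempt to optimize the exponents $c$.

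Section 2 collects general facts about ensembles, and Section 3 analyzes a solvable family which serves as a supply of barriers. In Section 4 we show that the mean of an ensemble obeys an approximate maximum principle. The idea of local comparison with solvable models comes from [13, 1, 2].

In Section 5 we show that the two slopes in (1.4) approach each other on smaller and smaller rectangles. This is an analogue of Krylov's boundary estimate for elliptic equations ([8], Theorem 9.31). It uses a crossing argument in the spirit of Serrin's proof of the planar Harnack inequality ([8], Theorem 3.10). In Section 6 a sandwiching argument, of the kind used in [1, 2], leads to the total variation bound. The two theorems are proved in Section 7.

**2. General properties of ensembles.** We write $x_0$ for the wall, and $Q_R$ for the set of $(t,k)$ with $|t|\le R$ and $0\le k\le R$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $Ce^{-R^c}$, where $R$ is the large parameter under discussion. This parameter is always assumed sufficiently large. Endpoints which coincide, or lie on the wall or ceiling, are understood as limits. The facts of this section pass to such limits.

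2.1. *Resampling and comparison.* The class of ensembles is preserved by $x\mapsto x^{(s)}$, by the addition of a linear function of time, and by the map $x(t)\mapsto(1+bt)\,x(t/(1+bt))$. Indeed, each of these takes Brownian bridges to Brownian bridges and preserves order.

Given everything outside the interior of a rectangle in the $(t,k)$-plane, the curves inside form an ensemble. This is the Gibbs property. Two ensembles with ordered endpoints, walls and ceilings can be coupled so that all their curves are ordered ([5], Lemmas 2.6 and 2.7; [2], Section 2.1). Hence two families with the Gibbs property can be coupled so that, whenever they are ordered on the boundary of a given rectangle, they are ordered inside it. We call this *comparison*.

Let $W_1<\dots<W_m$ be nonintersecting excursions on $[t_1,t_2]$. Let $\ell$ be a linear function which lies above the wall on $[t_1,t_2]$ and satisfies $\ell(t_i)\ge x_m(t_i)$. Conditionally on $x(t_1)$ and $x(t_2)$, comparison gives the first of the bounds
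$$x_k\le\ell+W_k\quad(k\le m),\qquad \mathbb EW_m(t)\le C\sqrt{m(t-t_1)}.\tag{2.1}$$
For the second, see [15], Sections 4.1 and 5.4. It is also shown there that the law of $W(t)$, divided by $\sqrt{(t-t_1)(t_2-t)/(t_2-t_1)}$, depends only on $m$.

2.2. *Concentration.* An ensemble is a Gaussian measure conditioned on a convex set. (Wu [17] used this to obtain moduli of continuity.) By the Prékopa and Brascamp–Lieb theorems [3], a linear combination of values of the curves has a log-concave law, and its variance is at most its variance for independent bridges. The variance bound survives exponential tilting. Integrating it twice gives
$$\mathbb Ee^{\lambda(\xi-\mathbb E\xi)}\le e^{\lambda^2|t-t'|/2},\qquad \xi=x_k(t)-x_k(t').$$
Dyadic chaining then shows that for every time interval $I$,
$$\mathbb P\Big(\operatorname*{osc}_I\,(x_k-\mathbb Ex_k)>v\sqrt{|I|}\Big)\le Ce^{-cv^2},\tag{2.2}$$
with absolute constants. Note that $x_k-\mathbb Ex_k$ vanishes at the initial time.

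Suppose the wall is zero, and let $\xi=x_k(t)$ at an interior time. The function $\mathbb P(\xi>v)$ is log-concave, equals $1$ at $v=0$, and is at least $1/e$ at $v=\mathbb E\xi$ ([14], Lemma 5.4). Therefore
$$\mathbb P(\xi\le\theta\,\mathbb E\xi)\le\theta,\qquad \mathbb P(\xi>v)\le\mathbb P(\xi>v_0)^{v/v_0}\quad(v\ge v_0>0).\tag{2.3}$$

2.3. *An inequality for two curves.* We shall need an inequality of van den Berg–Kesten type, a familiar consequence of monotonicity:
$$\mathbb P\big(x_j(t)\le v,\ x_{j+k}(t)\le v'\big)\le\mathbb P\big(x_j(t)\le v\big)\,\mathbb P\big(x_k(t)\le v'\big).\tag{2.4}$$
To prove it, condition on $x_1,\dots,x_j$. The remaining $n-j$ curves have higher endpoints, wall and ceiling than the lowest $n-j$ curves of an independent copy, conditioned on its other curves. So the conditional law of $x_{j+k}(t)$ dominates the unconditional law of $x_k(t)$.

**3. Stationary barriers.**

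3.1. *Definition.* Let $p$ lie in a fixed compact subset of $(0,\infty)$, and put $\mu=\pi^2/(2p^2)$. Let $L$ be large and $|\kappa|L\le\mu/2$. Consider
$$H=-\tfrac12\,d^2/dx^2+\kappa x$$
on $(0,L)$ with Dirichlet conditions. Let $E_1<\dots<E_n$ be its eigenvalues not exceeding $\mu$, with normalized eigenfunctions $\psi_j$. Then $\Psi=\det(\psi_i(x_j))$ is the ground state of the $n$-particle operator in the chamber $0<x_1<\dots<x_n<L$.

Let $Y$ be the stationary diffusion in this chamber with one-time density $\Psi^2$ and transition density
$$e^{t\sum E_j}\det\big(e^{-tH}(x_i,y_j)\big)\,\Psi(y)/\Psi(x).$$
(On the half-line these are the Dyson Ferrari–Spohn diffusions of [10].) Put $Y_0=0$. By the Karlin–McGregor and Feynman–Kac formulas, the bridges of $Y$ are nonintersecting Brownian bridges in $(0,L)$, weighted by $\exp(-\kappa\sum_k\int Y_k\,dt)$. The Cameron–Martin formula removes the weight, so that
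$$Z_k(t)=Y_k(t)-\kappa t^2/2$$
has the Gibbs property. We call $Z$ the *barrier* with parameters $(p,\kappa,L)$.

The points $Y_k(t)$ are determinantal with kernel $K(x,y)=\sum_{j\le n}\psi_j(x)\psi_j(y)$. So the number $\mathcal N(x)$ of them in $(0,x)$ is distributed as a sum of $n$ independent Bernoulli variables ([9], Theorem 7).

The bound (2.2) holds for $Y$. Indeed, the exponential moment bound holds when $Y(\pm D)$ is fixed. As $D\to\infty$, the two-time laws converge to the stationary ones, because the ground state is simple.

3.2. *Positions of the curves.* Define $\gamma$ by
$$\gamma^{-1}(x)=\frac1\pi\int_0^x\sqrt{2(\mu-\kappa v)}\,dv,\qquad 0\le x\le L.$$
Then $\gamma'=p(1-\kappa\gamma/\mu)^{-1/2}$ lies between $p\sqrt{2/3}$ and $p\sqrt2$, and $\gamma''=\kappa\gamma'^4/\pi^2$. Thus
$$\gamma(y)=py+\frac{\kappa p^4}{2\pi^2}\,y^2+O(\kappa^2y^3).\tag{3.1}$$
We claim that, w.o.p.,
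$$|Y_k(t)-\gamma(k)|\le CL^{3/4}\qquad(k\le L/(2p),\ |t|\le L).\tag{3.2}$$

Let $V(v)=\kappa v+\lambda\chi_{(0,x)}(v)$, with $|\lambda|\le\mu/4$. Apply Dirichlet–Neumann bracketing on intervals of length about $\sqrt L$. For $E\le\mu$ the function $\sqrt{(E-V)_+}$ has total variation $O(1)$, so the number of eigenvalues of $H+\lambda\chi_{(0,x)}$ below $E$ is
$$\frac1\pi\int_0^L\sqrt{2(E-V)_+}\,dv+O(\sqrt L).$$
Integration in $E$ gives
$$\Omega(\lambda):=\operatorname{tr}\,(\mu-H-\lambda\chi_{(0,x)})_+=\frac1{3\pi}\int_0^L\big(2(\mu-V)\big)^{3/2}dv+O(\sqrt L).$$
Using $K$ as a trial projection, we have $\Omega(\lambda)\ge\Omega(0)-\lambda\,\mathbb E\mathcal N(x)$. Hence
$$\lambda\big(\mathbb E\mathcal N(x)-\gamma^{-1}(x)\big)\ge-C(\lambda^2L+\sqrt L).$$
The choices $\lambda=\pm L^{-1/4}$ give $\mathbb E\mathcal N(x)=\gamma^{-1}(x)+O(L^{3/4})$. By Hoeffding's inequality, the same estimate holds w.o.p. for $\mathcal N(x)$ itself, at all integers $x\le L$ and all integer times in $[-L,L]$. Inverting it gives (3.2) at integer times, and (2.2) covers the remaining times.

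3.3. *Density near the wall.* Put $\delta=|\kappa|L$. If $1\le A\le L$ and $\delta A^4$ is small, then
$$K(x,x)=\frac2\pi\int_0^{\pi/p}\sin^2qx\,dq+O(\delta A^4+A/L),\qquad 0\le x\le A.\tag{3.3}$$

To see this, let $q_j=\pi j/L$. The min-max principle gives $E_j=q_j^2/2+O(\delta)$, so $q_n=\pi/p+O(\delta+1/L)$. The function $\Theta=\psi_j'^2+2(E_j-\kappa x)\psi_j^2$ has derivative $-2\kappa\psi_j^2$, so its oscillation is at most $2|\kappa|$. Integration by parts gives $\int_0^L\Theta=2q_j^2+O(\delta)$. Therefore
$$\psi_j'(0)^2=\Theta(0)=\big(2q_j^2+O(\delta)\big)/L.$$
Since $\psi_j''+q_j^2\psi_j=O(\delta)\psi_j$, variation of constants gives
$$\psi_j(x)=\psi_j'(0)\big(q_j^{-1}\sin q_jx+O(\delta A^3)\big),\qquad 0\le x\le A.$$
Thus $\psi_j(x)^2=(2/L)(\sin^2q_jx+O(\delta A^4))$. Summing over $j$ gives (3.3).

**4. A maximum principle for the mean.** Let $R$ be a large integer. Let $x$ be an ensemble on $[-2R,2R]$ with a $1$-Lipschitz wall $x_0$ and a ceiling $x_{2R}$. Put $Q=[-1,1]\times[0,1]$, and define $u$ on $2Q$ by
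$$u(t,k/R)=R^{-1}\,\mathbb Ex_k(Rt)$$
and linear interpolation in the second variable $y$. This function is continuous, and nondecreasing in $y$. Assume that the wall and ceiling lie in $[-\Lambda R,\Lambda R]$, where $\Lambda\ge1$. Let
$$\mathcal L\Phi=\Phi_{tt}+\pi^2\Phi_y^{-4}\,\Phi_{yy}$$
be the operator which governs limit shapes [2]. This section proves the following statement.

*Suppose that $\|\Phi\|_{C^3(2Q)}\le\Lambda$, and that $\Phi_y\ge\Lambda^{-1}$ and $\mathcal L\Phi\ge0$ on $2Q$. Then every $z\in Q$ is joined to $\partial Q$ by a continuous path in $Q$ on which*
$$u-\Phi\le(u-\Phi)(z)+C(\Lambda)R^{-1/24}.\tag{4.1}$$
*If instead $\mathcal L\Phi\le0$, the same holds with $\Phi-u$ in place of $u-\Phi$.*

4.1. *Continuity in time.* For $|t|,|t'|,y\le3/2$ we have
$$|u(t,y)-u(t',y)|\le C\sqrt{|t-t'|}.\tag{4.2}$$
Indeed, let $t<t'$. Apply (2.1) on $[Rt,2R]$, with $m=k$ and with $\ell$ the line of slope $4\Lambda$ starting at $x_k(Rt)$. This bounds $u(t',k/R)-u(t,k/R)$ from above. Time reversal gives the other bound.

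4.2. *Comparison with quadratics.* Put $h=R^{-1/12}$. For $z=(t_0,y_0)\in Q$, let $S=[t_0-h,t_0+h]\times[y_-,y_+]$, where
$$Ry_+=\lceil R(y_0+h)\rceil,\qquad Ry_-=\max\big(0,\lfloor R(y_0-h)\rfloor\big).$$
Let $z_*=(t_0,y_-)$. Suppose $P$ is a quadratic polynomial with bounded coefficients, with $P_y(z_*)\ge1/(2\Lambda)$ and $\mathcal LP(z_*)=0$. We claim that on $S$,
$$\min_{\partial S}(u-P)-Ch^3\le u-P\le\max_{\partial S}(u-P)+Ch^3.\tag{4.3}$$

Move $z_*$ to the origin. The condition $\mathcal LP(z_*)=0$ says that $P$ has the form
$$P=P_0+P_1t+py+bp\,ty-\frac{\kappa_0}2t^2+\frac{\kappa_0p^4}{2\pi^2}y^2.$$
Take the barrier $Z$ with parameters $(p,\kappa_0/R,L)$, where $L$ is a large constant times $Rh$. The family
$$\tilde x_k(t)=RP_0+P_1t+(1+bt/R)\,Z_k\Big(\frac t{1+bt/R}\Big)$$
has the Gibbs property. Since $Rh^3=R^{3/4}$, (3.1) and (3.2) show that, w.o.p.,
$$\tilde x_k(Rt)=RP(t,k/R)+O(Rh^3),\qquad(t,k/R)\in S.$$
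By (2.2), we also have $|x-\mathbb Ex|\le Rh^3$ w.o.p.

On these events, $x\ge\tilde x+R\min_{\partial S}(u-P)-CRh^3$ on the boundary of the rectangle. By comparison, the same holds inside. The events have a nonempty intersection, so the lower bound in (4.3) follows on the rows $y=k/R$. Interpolation costs only $O(R^{-2})$. The upper bound is proved in the same way.

4.3. *Construction of the path.* Suppose $\mathcal L\Phi\ge0$, and put $w=u-\Phi-\sqrt h\,t^2$. Given $z\in Q$, set
$$\Phi_1=\Phi+\sqrt h\,\big(t^2-c_1|\cdot-z|^2\big).$$
If $c_1=c_1(\Lambda)>0$ is small, then $\mathcal L\Phi_1(z_*)\ge0$. Let $P$ be the second order Taylor polynomial of $\Phi_1$ at $z_*$, minus $\frac12\mathcal L\Phi_1(z_*)(t-t_0)^2$. Then $\mathcal LP(z_*)=0$. Moreover, $P\le\Phi_1+Ch^3$ on $S$, and $P(z)\ge\Phi_1(z)-Ch^3$. By (4.3), there is $z'\in\partial S$ with
$$w(z')\le w(z)-c_1\sqrt h\,|z'-z|^2+Ch^3.$$
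Either $z'$ lies on the line $y=0$, or $|z'-z|\ge h$. In the second case, $w$ has dropped by at least $c_1h^{5/2}/2$.

Repeat this step until a point on $y=0$ or outside $Q$ is reached. This must happen, since $w$ is bounded. We obtain a chain with steps of length $O(h)$ on which $w\le w(z)+Ch^3$.

Join consecutive points of the chain by moving vertically down from the higher one, and then horizontally to the lower one. On the vertical piece, $u$ is at most its value at the higher point. On the horizontal piece, (4.2) applies. Hence $u-\Phi\le(u-\Phi)(z)+C\sqrt h$ on the whole path. Stopping the path when it first meets $\partial Q$ gives (4.1).

If $\mathcal L\Phi\le0$, reverse the signs of the perturbations, use the other half of (4.3), and move vertically up from the lower point.

**5. Regularity at the wall.**

5.1. *One step.* Let $u$ be as in Section 4, and suppose that on $2Q$
$$\underline\sigma y-\eta\le u\le\overline\sigma y+\eta,\tag{5.1}$$
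where $\Lambda^{-1}\le\underline\sigma\le\overline\sigma\le\Lambda$. Put $e=\max|u(\cdot,0)|+CR^{-1/24}$, with $C=C(\Lambda)$ large.

*There are $A\ge1$ and $\nu\in(0,1/2]$, depending only on $\Lambda$, with the following property. If $\eta$ is small enough in terms of $\Lambda$, then there are $\underline\sigma',\overline\sigma'\in[\underline\sigma-2A\eta,\overline\sigma+2A\eta]$ such that*
$$\underline\sigma'y-3e\le u\le\overline\sigma'y+3e\ \text{ on }\tfrac1{32}Q,\qquad \overline\sigma'-\underline\sigma'=(1-\nu)(\overline\sigma-\underline\sigma+4A\eta).\tag{5.2}$$

We first remove the additive error $\eta$. Let $\zeta(t)=16(|t|-\frac12)_+^4$ and
$$\Phi=\underline\sigma y-\eta\big[\zeta(t)+A(2y-y^2)\big].$$
Take $A=(2\Lambda)^4\max_{[-2,2]}\zeta''$, and assume $2A\eta\le1/(2\Lambda)$. Then $1/(2\Lambda)\le\Phi_y\le2\Lambda$ and $\mathcal L\Phi\ge0$ on $2Q$. On $\partial Q$ we have $u-\Phi\ge-e$, so (4.1) gives $u-\Phi\ge-2e$ on $Q$. The same argument works from above. With $\sigma_-=\underline\sigma-2A\eta$ and $\sigma_+=\overline\sigma+2A\eta$, we conclude that
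$$\sigma_-y-2e\le u\le\sigma_+y+2e\qquad(|t|\le\tfrac12,\ 0\le y\le1).\tag{5.3}$$

Next we improve one of the two slopes. Put $\omega=\sigma_+-\sigma_-$. For $j=1,2,3,4$, let
$$t_j=\frac{2j-5}8,\qquad v_j=y-\zeta\big(8(t-t_jy)\big),\qquad \phi_j=c_2\,(e^{Mv_j}-1).$$
The part of $Q$ where $\phi_j>0$ lies in $\{y>0,\ |t-t_jy|<1/8\}$, and hence in $\{|t|<1/2\}$. It meets $\partial Q$ only on the top side, within the interval $I_j=(t_j-\frac18,t_j+\frac18)$. These four intervals are disjoint and in increasing order.

Since $(t_j\partial_t+\partial_y)v_j=1$, the gradient of $v_j$ never vanishes. So we can fix $M$ large enough that, on $2Q$,
$$\partial_t^2\phi_j+\pi^2p^{-4}\,\partial_y^2\phi_j\ge0\qquad\text{for all }p\in[1/(4\Lambda),4\Lambda].$$
Then fix $c_2>0$ small enough that $\phi_j\le y/2$ on $Q$ and $|\partial_y\phi_j|\le1/(8\Lambda^2)$ on $2Q$. It follows that
$$\mathcal L(\sigma_-y+\omega\phi_j)\ge0,\qquad \mathcal L(\sigma_+y-\omega\phi_j)\le0.$$
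On $\frac1{32}Q$ we have $v_j=y$, and therefore $\phi_j\ge\nu y$ with $\nu=c_2M$.

Suppose there were points $z_\pm=(t_\pm,y_\pm)$ in $\frac1{32}Q$ with
$$u(z_-)<(\sigma_-+\nu\omega)y_--3e,\qquad u(z_+)>(\sigma_+-\nu\omega)y_++3e.$$
For each $j$, (4.1) gives a path from $z_-$ to $\partial Q$ on which $u<\sigma_-y+\omega\phi_j-2e$. As long as $|t|\le1/2$ on this path, (5.3) forces $\phi_j>0$, and so $|t|<1/2$. Hence the path stays in $\{\phi_j>0\}$ and ends in $I_j$. Along it, $u<\frac12(\sigma_-+\sigma_+)y$.

In the same way, $z_+$ is joined to each $I_j$ by a path on which $u>\frac12(\sigma_-+\sigma_+)y$. We thus have a path of the first kind from $I_1$ to $I_3$, and a path of the second kind from $I_2$ to $I_4$. Both lie in $Q$, and their endpoints alternate on $\partial Q$, so they must meet. This is impossible. Therefore one of the points $z_\pm$ does not exist, which with (5.3) proves (5.2).

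5.2. *Iteration.* Given $N$ and $\alpha\in(0,1/5]$, call $s>0$ a *scale* of a configuration $x$ if $x^{(s)}$ is defined on $Q_{\sqrt N}$ and
$$|x_k^{(s)}(t)-\pi k|\le N^{-\alpha}R\ \text{ on }Q_R,\qquad\text{for all }R\in[N^{1/5},N^{1/2}].\tag{5.4}$$

*Let $x,f,\eta,\underline\sigma,\overline\sigma$ be as in the curved wall theorem, with $f(0)=f'(0)=0$ and no assumption on the probability of (1.4). There is $\alpha=\alpha(\Lambda)$ such that, w.o.p., either (1.4) fails or $x$ has a scale satisfying (1.5).*

Let $R_0$ be the largest power of $64$ with $2R_0\le N$. Put $R_i=64^{-i}R_0$ for as long as $R_i\ge N^{1/5}$. Conditionally on everything outside the interior of $Q_{2R_i}$, the curves inside form an ensemble. Let $u_i$ be its mean, rescaled as in Section 4. By (2.2), w.o.p.,
$$|R_i^{-1}x_k(R_it)-u_i(t,k/R_i)|\le R_i^{-1/4}\quad\text{on }2Q,\text{ for every }i.\tag{5.5}$$
Assume (1.4) and (5.5). The rest of the argument is deterministic.

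The function $u_0$ satisfies (5.1) with slopes $\underline\sigma,\overline\sigma$ and error $\eta_0\le C(\eta+R_0^{-1/4})$. Suppose that $u_i$ satisfies (5.1) with slopes $\underline\sigma_i,\overline\sigma_i\in[1/(2\Lambda),2\Lambda]$ and a small error $\eta_i$. The bound on $f''$ gives $|u_i(t,0)|\le64^{-i}\eta$. Apply Section 5.1 with $2\Lambda$ in place of $\Lambda$, and then (5.5) for $i$ and $i+1$. We find that $u_{i+1}$ satisfies (5.1), with the slopes given by (5.2) and with
$$\eta_{i+1}\le C\big(64^{-i}\eta+R_i^{-1/24}\big).$$
Thus $\sum_{l\ge i}\eta_l\le C(64^{-i}\eta+N^{-1/120})$. If $\eta_*$ is small, the errors remain small and the slopes remain in $[1/(2\Lambda),2\Lambda]$, so the induction continues. By (5.2),
$$\overline\sigma_i-\underline\sigma_i\le C\big((1-\nu)^i+N^{-1/120}\big).$$

Let $\pi s$ be the last of the $\underline\sigma_i$. It satisfies (1.5), and on $Q_{2R_i}$ we have
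$$|x_k(t)-\pi sk|\le CR_i\big((1-\nu)^i+N^{-1/120}\big).$$
Given $R$ as in (5.4), use the last $i$ with $R_i\ge\max(1,s^2)R$. Then $R_i\le CR$ and $64^{-i}\le CN^{-1/2}$. So (5.4) holds if $\alpha$ is small enough.

5.3. *The scale is almost nonrandom.* Put $r=\lceil N^{1/5}\rceil$.

*Suppose that an ensemble has a scale with probability at least $1-\varepsilon$, where $\varepsilon<1/9$. Then there is a number $s_*$ such that, with probability at least $1-9\varepsilon$, a scale exists, every scale equals $s_*(1+O(N^{-\alpha}))$, and*
$$|x^{(s_*)}_k(t)-\pi k|\le r^{1-\alpha}\quad\text{on }Q_r.\tag{5.6}$$

Let $k=\lceil N^{2/5}\rceil$, and set
$$\xi=\log\frac{x_r(0)}{\pi r},\qquad\xi'=\log\frac{x_k(0)}{\pi k},\qquad\xi''=\log\frac{x_{r+k}(0)}{\pi k}.$$
If $s$ is a scale, these three numbers and $\log s$ lie within $\Delta=CN^{-\alpha}$ of one another. Let $F$ be the distribution function of $\xi$. By (2.4),
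$$F(v)\le\mathbb P(\xi\le v,\ \xi''\le v+\Delta)+\varepsilon\le F(v)\,\mathbb P(\xi'\le v+\Delta)+\varepsilon\le F(v)F(v+2\Delta)+2\varepsilon.$$
Let $\log s_*$ be a median of $\xi$. Taking $v=\log s_*$, and then $v=\log s_*-3\Delta$, gives
$$\mathbb P(|\xi-\log s_*|>3\Delta)\le8\varepsilon.$$
This proves the assertion about scales. Then (5.6) follows from (5.4) with $R=2r$.

**6. Comparison with the Bessel process.** In this section we prove the following statement, in which $0<\alpha\le1/5$.

*Let $x$ be an ensemble on $[-r,r]$ with ceiling $x_r$ and wall $f$, where $f(0)=f'(0)=0$ and $|f''|\le r^{-4}$. If $|x_k(t)-\pi k|\le r^{1-\alpha}$ on the boundary of $Q_r$, then*
$$d(x-f)\le Cr^{-c},\qquad c=c(\alpha),\quad C=C(\alpha,J,T).\tag{6.1}$$

By the Cameron–Martin formula, the law of $x-f$ is that of an ensemble $\tilde x$ with wall zero, reweighted by $\exp(\sum_k\int f''\tilde x_k\,dt)$. The exponent is $O(1/r)$. So we may assume that $f=0$, at the cost of replacing $r^{1-\alpha}$ by $2r^{1-\alpha}$.

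6.1. *A coupling.* Put $\delta=r^{-\alpha/2}$. Let $Z^\pm$ be the barriers with parameters $(\pi\pm\sqrt\delta,\mp\delta/r,8r)$, and let $Y$ be the one with parameters $(\pi,0,8r)$. By (3.1) and (3.2), w.o.p.,
$$\pm\big(Z^\pm_k(t)-\pi k\big)\ge\frac{\sqrt\delta\,k}2+\frac{\delta t^2}{2r}-Cr^{3/4}\quad\text{on }Q_r.$$
The right side exceeds $2r^{1-\alpha}$ on the top and on the two sides of $Q_r$. On the bottom, $Z_0^-\le0\le Z_0^+$. By comparison, $x$ can be coupled with $Z^+$ so that $x\le Z^+$ w.o.p., and likewise with $Z^-$ so that $x\ge Z^-$ w.o.p. The same is true of $Y$. We couple $x$ and $Y$ below a single copy of $Z^+$.

Let $A=\delta^{-1/8}$ and $|t|\le T+1$. By (3.3),
$$\mathbb E\sum_{1\le k<r}\big(A-Z_k^\pm(t)\big)_+=\int_0^A(A-v)\,K^{\rm Bes}(0,v;0,v)\,dv+O(\delta^{1/4}).$$
The two comparisons show that this formula also holds for $x$ and for $Y$. (All variables are $O(r)$, so the exceptional events are negligible.)

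In our coupling, w.o.p., every difference $(A-x_k(t))_+-(A-Z_k^+(t))_+$ is nonnegative. Also $Z^+_{J+1}(t)\le A$ w.o.p., because $\mathcal N(A/2)$ is a sum of independent Bernoulli variables with mean at least $cA$. So for $k\le J+1$ the difference equals $Z_k^+(t)-x_k(t)$, and it has mean $O(\delta^{1/4})$. The same applies to $Y$. With $\rho=\delta^{1/20}$, we obtain
$$\mathbb E|x_k(t)-Y_k(t)|\le C\rho^5\qquad(k\le J+1,\ |t|\le T+1).\tag{6.2}$$

Take a grid of mesh about $\rho^{9/4}$ in $[-T-1,T+1]$. By (6.2), the mean of $x_k$ is within $C\rho^5$ of a constant. So (2.2) shows that, w.o.p., $Y_k$ oscillates by at most $\rho$ and $x_k$ by at most $2\rho$ on every grid interval. Markov's inequality at the grid points now gives, with probability $1-O(\rho)$,
$$|x_k(t)-Y_k(t)|\le4\rho\qquad(k\le J+1,\ |t|\le T+1).\tag{6.3}$$

Call a configuration *separated* if, on $[-T-1,T+1]$,
$$x_{J+1}\le2\rho^{-1/2}\qquad\text{and}\qquad x_k-x_{k-1}\ge10\rho\quad(1\le k\le J+1).$$
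The kernel of $Y$ is $K(v,v')=(2/L)\sum_{j\le n}\sin q_jv\,\sin q_jv'$, with $q_n\le1$. Its one-point function is at most $Cv^2$. Its two-point function is a Gram determinant, and so is at most
$$K(v,v)\sum_{j\le n}\big(\psi_j(v)-\psi_j(v')\big)^2\le C|v-v'|^2.$$
As before, $Y_{J+1}(t)\le\rho^{-1/2}$ w.o.p. Hence at a given time, the probability that one of the first $J+1$ gaps of $Y$ is less than $20\rho$ is $O(\rho^{5/2})$. Summing over the grid and using (6.3), we see that $Y$ and $x$ are both separated with probability $1-O(\rho^{1/4})$.

6.2. *Total variation.* Let $\beta$ denote the boundary data of the lowest $J$ curves on $[-T-1,T+1]$, that is, their endpoints together with the curve numbered $J+1$. Let $\mathbb P_\beta$ be the corresponding ensemble. Let $\mathcal Z_\beta$ be its partition function, where each free bridge is given total mass equal to the heat kernel. Let $\vartheta(\beta)$ be the $\mathbb P_\beta$-probability of not being separated.

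Suppose that $\beta$ and $\beta'$ differ by at most $4\rho$. Add to each of the $J$ curves the continuous function which vanishes on $[-T,T]$, is linear on the two remaining intervals, and moves the endpoints from those of $\beta$ to those of $\beta'$. This takes a separated configuration for $\beta$ to an admissible configuration for $\beta'$. On separated configurations, its Cameron–Martin factor is $e^{O(\sqrt\rho)}$. So for every event $\mathcal A$ determined by the $J$ curves on $[-T,T]$,
$$\mathcal Z_{\beta'}\,\mathbb P_{\beta'}(\mathcal A)\ge e^{-C\sqrt\rho}\,\mathcal Z_\beta\,\big(\mathbb P_\beta(\mathcal A)-\vartheta(\beta)\big).$$
By symmetry we may assume $\mathcal Z_\beta\ge\mathcal Z_{\beta'}$. Then the two laws on $[-T,T]$ differ in total variation by at most $\vartheta(\beta)+\vartheta(\beta')+C\sqrt\rho$.

Now average over the coupling of Section 6.1. We find that the lowest $J$ curves of $x$ and of $Y$, on $[-T,T]$, are within $C\rho^{1/4}$ in total variation.

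6.3. *Identification of the limit.* Write $Y^r$ for the process $Y$ of Section 6.1. If $r\le r'\le2r$, then by (3.2) the process $Y^{r'}$ satisfies the hypothesis of this section w.o.p. So its lowest $J$ curves on $[-T,T]$ are within $Cr^{-c}$ of those of $Y^r$. Summing over dyadic values of $r$ shows that, for every $J$ and $T$, these curves converge in total variation at rate $r^{-c}$.

By the Eynard–Mehta theorem [7] (see also [15], Section 2), $Y^r$ has extended kernel
$$\frac2L\sum_{q_j\le1}e^{(t-t')q_j^2/2}\sin q_jx\,\sin q_jy\qquad(t\ge t').$$
For $t<t'$, the kernel is minus the corresponding sum over $q_j>1$. These Riemann sums converge to (1.1), locally uniformly in $x$ and $y$. So the limit is $\mathcal B$, and (6.1) is proved.

We record one consequence. For $\lambda$ near $1$,
$$d(\mathcal B^{(\lambda)})\le C|\lambda-1|^c.\tag{6.4}$$
To see this, take $r=\lfloor|\lambda-1|^{-1}\rfloor$. Then $(Y^{2r})^{(\lambda)}$ satisfies the hypothesis of (6.1) w.o.p., with $\alpha=1/5$, so it is within $Cr^{-c}$ of $\mathcal B$. By the convergence just proved, on $[-2T,2T]$, it is also within $Cr^{-c}$ of $\mathcal B^{(\lambda)}$.

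**7. Limit theorems.**

7.1. *Limit theorem at a curved wall.* Subtracting a linear function, we may assume that $f(0)=f'(0)=0$. We may also assume $\varepsilon<1/10$, since otherwise (1.6) is trivial.

By Sections 5.2 and 5.3, there is a nonrandom $s_*$ satisfying (1.5) such that (5.6) holds with probability $1-O(\varepsilon+1/N)$. The wall of $x^{(s_*)}$ has second derivative $O(1/N)$, which is smaller than $r^{-4}$. Conditioning on the boundary of $Q_r$ and applying (6.1) gives (1.6) with $s=s_*$. This proves the curved wall theorem.

7.2. *The prediction of Aggarwal and Huang.* In [2], Assumption 1.3, there are $n$ bridges $\mathsf x_1>\dots>\mathsf x_n$ of variance $1/n$. Their limit shape $G$ solves $\mathcal LG=0$ and is bounded in $C^5$ at least, and $-G_y$ is bounded between two positive constants. The wall is $G(\cdot,1)$ and the ceiling is $G(\cdot,0)$. The endpoints lie within $\varkappa$ of the values prescribed by $G$. Theorem 1.4 of [2] implies that, with probability tending to one,
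$$\sup_{j,t}|\mathsf x_j(t)-G(t,j/n)|\le\rho:=\varkappa+n^{-2/5}.$$

*Let $t_0$ be at distance at least $D$ from the ends of the time interval, where $D\le1$ and $\rho/D\to0$. Put $s_0=|G_y(t_0,1)|/\pi$. Then the curves*
$$\frac n{s_0}\Big[\mathsf x_{n+1-k}\Big(t_0+\frac{s_0^2t}n\Big)-G\Big(t_0+\frac{s_0^2t}n,1\Big)\Big],\qquad k\le J,\ |t|\le T,$$
*converge in total variation to $\mathcal B_1,\dots,\mathcal B_J$.*

Indeed, $x_k(t)=n\,\mathsf x_{n+1-k}(t_0+t/n)$ is an ensemble of standard bridges whose wall has second derivative $O(1/n)$. Take $N=\lfloor n\sqrt{\rho D}\rfloor$. Taylor's formula gives (1.4), with $\underline\sigma=\overline\sigma=\pi s_0$ and $\eta=O(N/n+n\rho/N)$, which tends to zero. The assertion follows from (1.5), (1.6) and (6.4).

7.3. *Two bounds at a flat wall.* From now on the wall is zero, and the ensemble has at least $m$ curves.

*There are absolute constants $c_0\le1\le C_0$ such that, if $x$ is an ensemble on $[-D,D]$ with $x_m(\pm D)\le c_0\sqrt{mD}$, then w.o.p.*
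$$x_k(t)\le C_0\sqrt{D/m}\,\big(k+m^{3/4}+mt^2/D^2\big)\qquad(k\le m,\ |t|\le D).\tag{7.1}$$

By (2.1) and (2.2), $x_m\le C_1\sqrt{mD}$ throughout, w.o.p., where $C_1\ge1$ is absolute. Rescale so that $D=\theta m$, with $\theta=(2C_1)^{-2}$. Then $x_m\le m/2$.

Let $Z$ be the barrier with parameters $(1,-1/m,2m)$, for which $0.8k\le\gamma(k)\le k$. We have $Z_0\ge0$ and $Z_k(\pm D)\ge\theta^2m/2$, and w.o.p. $Z_m\ge m/2$. If $c_0=\theta^{3/2}/2$, comparison gives
$$x_k(t)\le k+Cm^{3/4}+t^2/(2m),$$
which is (7.1).

*For any ensemble on an interval containing $[-2m,2m]$, the following holds w.o.p. If $x_m\ge2m$ on $[-2m,2m]$, then*
$$x_k(t)\ge k-Cm^{3/4}-t^2/(2m)\qquad(k\le m,\ |t|\le2m).\tag{7.2}$$

Here we compare with the barrier with parameters $(1,1/m,2m)$. It satisfies $Z_0\le0$, $Z_m\le2m$ and $Z_k(\pm2m)\le0$, and $\gamma(k)\ge k$.

7.4. *Existence of a scale.* The ceiling and the higher curves may compress the lowest $m$ curves by an arbitrarily large factor, so (7.1) need not have a matching lower bound. We therefore let $x_m(0)$ determine the unit of length.

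*Under the hypothesis of (7.1), $x$ has a scale with probability at least $1-C/m$. Here $N=\lfloor c_3m\rfloor$, and $c_3$, $\alpha$ and $C$ are absolute.*

Let $A$ be a large absolute constant. By (2.3) and Markov's inequality, $x_m(0)/\mathbb Ex_m(0)$ lies in $[1/m,m]$ with probability at least $1-2/m$. This event is covered by $O(\log m)$ events of the form
$$\mathcal E_\lambda=\{Am\le x_m^{(\lambda)}(0)\le2Am\},$$
with $\lambda$ nonrandom. The hypothesis and the property of having a scale are both invariant under rescaling. So it suffices to show that, w.o.p., $\mathcal E_1$ implies the existence of a scale. If $A\ge4C_0$, then (7.1) rules out $\mathcal E_1$, w.o.p., unless $D\ge4m$. We therefore assume $D\ge4m$.

We begin with the lower bound. Apply (2.1) on $[t,D]$, using the line from $x_m(t)$ to $\sqrt{mD}$, and also its time reversal. This gives
$$|\mathbb Ex_m(t)-\mathbb Ex_m(t')|\le C\sqrt{m|t-t'|}\qquad(|t|,|t'|\le D/2).$$
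By (2.2), w.o.p., $|x_m(t)-x_m(0)|\le C_2m$ for $|t|\le2m$, where $C_2$ is absolute. Take $A\ge C_2+2$. Then on $\mathcal E_1$ the bound (7.2) holds w.o.p.

For the upper bound, let $m'=\lfloor(c_0/(4C_0))^2m\rfloor$, and let $B$ be a large absolute constant. We claim that on $\mathcal E_1$, w.o.p.,
$$x_k(t)\le\Lambda\,\big(k+m^{3/4}+t^2/m\big)\qquad(k\le m',\ |t|\le m),\tag{7.3}$$
with $\Lambda$ absolute. If $D\le B^2m$, this follows directly from (7.1).

If $D>B^2m$, apply (2.1) on $[0,D]$, using the line $\ell$ from $2Am$ to $\sqrt{mD}$. At time $D'=Bm$ we have $\ell(D')\le(2A+1)m$. The vector $W(D')$ has the law of $W(D/2)$ multiplied by a constant not exceeding $2\sqrt{D'/D}$. Applying (7.1) to $W$, we get $W_{m'}(D')\le2C_0\sqrt B\,m'$ w.o.p. The same argument works on $[-D,0]$. Thus, if $B$ is large enough,
$$x_{m'}(\pm D')\le(2A+1)m+2C_0\sqrt B\,m'\le c_0\sqrt{m'D'}.$$
Now condition on $x(\pm D')$, and apply (7.1) with $m'$ and $D'$. This gives (7.3).

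If $c_3$ is small enough, then (7.2) and (7.3) imply (1.4) with $\underline\sigma=1$, $\overline\sigma=\Lambda$ and $\eta=\eta_*(\Lambda)$. Section 5.2 then supplies a scale.

7.5. *Limit theorem at a flat wall.* The constant $2$ in (1.2) comes from the following result of [6]. Let $X^*$ consist of $m$ curves, $m$ even, with wall zero and no ceiling, all starting at $a\sqrt m$ and ending at $b\sqrt m$. Suppose that $a,b>0$ and
$$\frac{1-t}t\,a^2+\frac t{1-t}\,b^2<2.\tag{7.4}$$
Then the mean empirical density of the points $X^*_k(t)/\sqrt m$ converges pointwise, as $m\to\infty$, to a function with a positive limit at $0$.

(See Sections 2.2 and 2.3 of [6] and the phase diagram in that paper, with Bessel parameter $1/2$. The variable there is $X^{*2}/(2m)$, in which the density blows up like an inverse square root. Condition (7.4) says that $t$ lies between the two critical times, which is their Case III.)

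Now assume (1.2). We may take $m$ even, replacing it by $m-1$ and halving $\varepsilon$ if necessary. By compactness, there are finitely many pairs $(a,b)$ satisfying (7.4) at $t=\tau$, depending only on $\tau$ and $\varepsilon$, such that $a_m\le a\sqrt m$ and $b_m\le b\sqrt m$ for one of them. By comparison, $X_k\le X_k^*$ for $k\le m$. Choose $D>0$ so that (7.4) holds at $t=\tau\pm D$.

By Fatou's lemma, there is $c'>0$ with the following property at both of these times. For every small fixed $v$ and all large $m$, the expected number of curves of $X^*$ below $v\sqrt m$ is at least $2c'vm$. With $m_1=\lfloor c'vm\rfloor$, it follows that
$$\mathbb P\big(X^*_{m_1}(\tau\pm D)\le v\sqrt m\big)\ge c'v$$
for each choice of sign. By (2.2), the mean of $X^*_{m_1}(\tau\pm D)$ is then at most $v\sqrt m+O(1)$. So, w.o.p.,
$$X_{m_1}(\tau\pm D)\le2v\sqrt m\le c_0\sqrt{m_1D},$$
where the last inequality holds once $v$ has been fixed small enough.

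Condition on $X(\tau\pm D)$, and apply Section 7.4 with $m_1$ in place of $m$. We find that $X(\tau+\cdot)$ has a scale with probability $1-O(1/m)$, with $N$ proportional to $m$ and $\alpha$ absolute. Now apply Section 5.3 to the original, unconditioned ensemble, and then (6.1). This gives a nonrandom $s_*$ such that, for every $J$ and $T$,
$$d\big(X(\tau+\cdot)^{(s_*)}\big)\le Cm^{-c},\tag{7.5}$$
with $c$ absolute.

It remains to replace $s_*$ by $s$. By (7.5), the laws of $X_1(\tau)/s_*$ and $\mathcal B_1(0)$ are within $Cm^{-c}$ in total variation. By (2.3), the first has a uniformly exponential tail. The second has an exponential tail by the Bernoulli representation of its counting function. Their means therefore differ by $O(m^{-c}\log m)$, and so
$$s/s_*=1+O(m^{-c}\log m).$$
Combining (7.5), on $[-2T,2T]$, with (6.4) gives (1.3) with a smaller absolute constant $c$. This proves the flat wall theorem.
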